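\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ver}{ver}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
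\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\can}{\mathrm{can}}

\title{Non-abelian congruences for central values of twisted Hasse-Weil $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a semistable elliptic curve over a totally real field $k$, let $F/k$ be a totally real Galois extension with group $G$ and let $p\ge7$ be an ordinary prime. We work under explicit hypotheses which allow $G$ to be any finite group and which involve no $\mu$-invariant. We prove the $p$-part of the equivariant Tamagawa number conjecture in analytic rank zero when $k=\Q$ and $G$ is a $p$-group, whatever the Tate-Shafarevich group. For $p$-groups over any $k$ we prove a non-abelian `strong main conjecture' of Mazur-Tate type, which also applies in positive even rank. Finally, in analytic rank zero and for any $G$ that acts on $\Sha(A_F)[p]$ through a $p$-group, we show that the $p$-part of the equivariant conjecture is equivalent to that of the Birch and Swinnerton-Dyer formula over the intermediate fields.
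\end{abstract}

\section{Introduction}

Let $A$ be an elliptic curve over a number field $k$ and let $F/k$ be a finite Galois extension with group $G$. The equivariant Tamagawa number conjecture of Burns and Flach \cite{BF} for the pair $(h^1(A_F)(1),\Z[G])$ refines the conjecture of Birch and Swinnerton-Dyer. Following Bley and Macias Castillo \cite{BM}, we denote its $p$-part by C$_p(A,\Z[G])$.

If $p$ divides $|G|$, this conjecture predicts congruences between the leading terms of the $L$-functions of the twists of $A$ by characters of $G$. In \cite{BM} these are made explicit for cyclic $p$-groups and tested numerically. In the setting of \cite[Th.~2.8]{BM}, the classical conjecture over all intermediate fields is shown to be equivalent to the analogue of C$_p(A,\Z[G])$ over the maximal order, which sees none of the congruences. The problem is therefore to prove the congruences themselves.

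For abelian extensions of $\Q$ one can use modular symbols and Kato's Euler system; see Bley \cite{Bl} and Bullach and Honnor \cite{BH}. For ring class fields one can use Heegner points; see Burns, Macias Castillo and Wuthrich \cite{BMW}, who treat certain dihedral extensions, and Castella and Sano \cite{CS}. For general non-abelian groups no Euler system is available. The shape of the congruences is known from Kato's work \cite{K1}, and their analogues for Artin $L$-functions were proved by Ritter and Weiss \cite{RW} and Kakde \cite{Kak}. For elliptic curves there are results in the case of complex multiplication \cite{Bo}, and congruences weaker than the predicted ones in Kummer towers \cite{DW}.

In this article we prove the congruences for totally real $F$. Under the hypotheses of Section \ref{statements} we obtain:
\begin{itemize}
\item for any $p$-group $G$, a presentation of the dual Selmer group over $\Zp[G]$ whose determinant interpolates the central values of all twists, as Mazur and Tate \cite{MT} ask for in the abelian case (Theorem \ref{strong});
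\item the validity of C$_p(A,\Z[G])$ for Galois $p$-extensions of $\Q$ over which $A$ has analytic rank zero (Corollary \ref{overQ});
\item for arbitrary, possibly insoluble, $G$, the equivalence of C$_p(A,\Z[G])$ with the classical formula in analytic rank zero, under a condition that is weaker than $\Sha(A_F)[p]=0$ (Theorem \ref{etnc}).
\end{itemize}

The proof has three parts. The first is an equivariant main conjecture for abelian $p$-extensions of a totally real field. We start from a divisibility of Wan \cite{Wan}, which concerns only the product over all characters. We turn it into an equality for each character by following the zeros that come from Euler factors at Kolyvagin primes. Two auxiliary tame variables take the place of the hypothesis $\mu=0$. The second part is a congruence between theta elements of different fields, which we obtain from the fixed points of a cyclic group acting on a Hilbert modular variety. In the third part, class field theory and the integral logarithm show that congruences for cyclic groups suffice.

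Several ideas are borrowed. Kurihara \cite{Ku} combined a main conjecture with Kolyvagin primes to obtain finer information on Selmer groups. Limits over auxiliary primes are used by Sweeting \cite{Sw} and by Kriz and Nordentoft \cite{KN}. The link between Smith theory and base change modulo $p$ is developed by Treumann and Venkatesh \cite{TV}. The reduction of non-abelian statements to transfer congruences follows the strategy of \cite{K1,RW,Kak}.

We state the results in Section \ref{statements}, collect the material that we quote in Section \ref{review} and give the proofs in Section \ref{proofs}. Section \ref{examples} contains examples.

\subsection{Notations and setting}

We fix an arbitrary isomorphism $\mathbb C\cong\mathbb C_p$ and write $v_p$ for the valuation with $v_p(p)=1$. We write $x\sim y$ if $x$ and $y$ differ by a unit. A bar over a power series denotes reduction modulo the maximal ideal of its ring of coefficients. For a square matrix $\Phi$ over a group ring, $\Det(\Phi)$ is the function $\rho\mapsto\det\rho(\Phi)$ on characters.

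For a number field $L$ we write $G_L$, $d_L$ and $\mathfrak d_L$ for its absolute Galois group, discriminant and different, and $L^{\rm cyc}$ for its cyclotomic $\Zp$-extension. We fix a topological generator $\gamma$ of $\Gamma=\Gal(\Q^{\rm cyc}/\Q)$ and set $T=\gamma-1$ and $\Lambda=\Zp[[T]]$. The arithmetic Frobenius at a place $v$ is $\Fr_v$, and $a_v$ is the trace of Frobenius of the curve under discussion. We write $\Sel_p$ and $\Sha_p$ for $p$-primary Selmer and Tate-Shafarevich groups and ${}^\vee$ for the Pontryagin dual. The set of places of $k$ that ramify in $F$ is $S_r$.

\section{Statement of the main results}\label{statements}

We assume throughout that $F$ is totally real and that
\begin{itemize}
\item[(a)] $p\ge7$ and $G_F\to{\rm Aut}(A[p])$ is surjective,
\item[(b)] $A$ is semistable and $p\nmid{\rm ord}_v(j_A)$ at each place $v$ of bad reduction,
\item[(c)] $A$ has good ordinary reduction at each $p$-adic place,
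\item[(d)] $p\nmid d_F$,
\item[(e)] $d_F$ is prime to the norm of the conductor of $A$,
\item[(f)] $a_w\not\equiv\pm(Nw+1)\pmod p$ for each place $w$ of $F$ above $p$ or $S_r$,
\item[(g)] $A_F$ is modular.
\end{itemize}

\begin{remark}
Hypothesis (f) says that $A$ has no point of order $p$ over the quadratic extension of the residue field of $w$. It is a strengthening of hypothesis (f) of \cite{BM}. Hypothesis (g) holds if $A$ is modular and $G$ is soluble, and also if $A$ is defined over $\Q$, by \cite{Di}.
\end{remark}

Let $L$ be an extension of $k$, let $\rho$ be an Artin character of $G_L$ and let $S$ be a finite set of finite places of $L$. We set
\[
\cL_S(\rho):=\tau(\Q,\ind_L^\Q\rho)\cdot\prod_{v\in S}\det(-\Fr_v^{-1}\mid V_\rho^{I_v})\cdot L_S(A,\check\rho,1).
\]
Here $\tau$ is the Galois-Gauss sum used in \cite{BM}, and for linear $\chi$ our convention is that $L(A,\check\chi,s)=\sum a(\mathfrak n)\chi(\Fr_{\mathfrak n})N\mathfrak n^{-s}$. The function $\cL_S$ is multiplicative in $\rho$ and invariant under induction.

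We use two periods. The first is the product $\Omega(A/L)$ of the real periods of a differential that is a N\'eron differential at all $p$-adic places. The second is the period $\Omega^+_L\in\mathbb C_p^\times/\Zp^\times$ of integral modular symbols, recalled in \S\ref{symbols}.

\begin{thm}\label{strong}
Assume that $G$ is a $p$-group, that $A/k$ has root number $+1$ and that $\Sel_p(A_{F^{\rm cyc}})^\vee$ is a torsion $\Lambda$-module. Then there is a square matrix $\Phi$ over $\Zp[G]$ with cokernel $\Sel_p(A_F)^\vee$ such that, for every character $\rho$ of $G$,
\[
\Det(\Phi)(\rho)=\cL_{S_r}(\rho)\cdot(\Omega_k^+)^{-\rho(1)}.
\]
In particular, an irreducible character $\rho$ occurs in $\mathbb C_p\otimes_{\Zp}\Sel_p(A_F)^\vee$ if and only if $L(A,\rho,1)=0$.
\end{thm}

Mazur conjectures that the torsion hypothesis always holds. It does hold if $L(A/F,1)\ne0$, and also if $\Sel_p(A_{k^{\rm cyc}})^\vee$ is finitely generated over $\Zp$ (see \S\ref{selmer}).

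Suppose now that $L(A/F,1)\neq0$, so that $A(F)$ and $\Sha(A_F)$ are finite by \cite{N2}. For an intermediate field $L$ we say that BSD$_p(L)$ holds if, for every choice of $\mathbb C\cong\mathbb C_p$,
\[
\frac{L(A/L,1)\sqrt{d_L}}{\Omega(A/L)\cdot|\Sha_p(A_L)|}\in\Zp^\times .
\]
Torsion orders and Tamagawa numbers are prime to $p$ by (a), (b) and (e).

\begin{thm}\label{etnc}
Assume that $L(A/F,1)\ne0$.
\begin{itemize}
\item[(i)] If $G$ is a $p$-group, then {\rm C}$_p(A,\Z[G])$ is valid if and only if {\rm BSD}$_p(k)$ is valid.
\item[(ii)] Let $G$ be arbitrary and assume that it acts on $\Sha(A_F)[p]$ through a $p$-group. Then {\rm C}$_p(A,\Z[G])$ is valid if and only if {\rm BSD}$_p(L)$ is valid for every intermediate field $L$.
\end{itemize}
\end{thm}

Under (a)--(c), BSD$_p(\Q)$ is a theorem of Kato and of Skinner and Urban \cite[Th.~2]{SU}. Claim (i) therefore has the following consequence.

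\begin{cor}\label{overQ}
If $k=\Q$, $G$ is a $p$-group and $L(A/F,1)\neq0$, then {\rm C}$_p(A,\Z[G])$ is valid.
\end{cor}

\begin{remark}
In positive rank Theorem \ref{strong} concerns values at $s=1$. We do not prove the congruences for derivatives predicted in \cite{BM}. We also do not know how to remove the condition on $\Sha(A_F)[p]$ from Theorem \ref{etnc}(ii), since our method separates Galois conjugate characters only when they have $p$-power order.
\end{remark}

\section{Selmer complexes and theta elements}\label{review}

We call a totally real extension $L$ of $k$ \emph{admissible} if (a), (d), (e), (g) and the $p$-adic part of (f) hold with $L$ in place of $F$. By soluble descent, $F^H$ is admissible for every soluble subgroup $H$. We fix an admissible field $L$ of degree $d$. We let $B$ denote either $A_L$ or its twist by a quadratic character whose conductor is prime to $pd_L$ and to the conductor of $A$. We write $\mathfrak N$ for the conductor of $B$ and $f$ for its newform.

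From now on, sets denoted by $S$ consist of places whose residue characteristic is prime to $p\cdot N\mathfrak N$. Such a place $v$ is \emph{generic} if $a_v\not\equiv\pm(Nv+1)\pmod p$. This property persists in Galois $p$-extensions, and implies that $H^i(L_v,B[p])=0$ for all $i$. We set
\[
P_v:=1-a_vNv^{-1}\Fr_v+Nv^{-1}\Fr_v^2 .
\]
If $v$ is generic, then $P_v$ is a unit in the group ring of any $p$-group.

\subsection{Selmer complexes}\label{selmer}

Let $\mathcal G$ be a finite quotient of $G_L$ unramified outside $S$, or the product of such a quotient with $\Gamma$. Consider the Selmer complex \cite{N1} of $T_pB\otimes\Zp[[\mathcal G]]$ with Greenberg's condition at $p$, the unramified condition at $\mathfrak N$ and no condition at $S$. By (b) it is perfect and commutes with change of coefficients. By (a), duality and the Euler characteristic formula, it is represented by a square matrix $\Phi$ in degrees one and two. Since the $p$-adic places are not anomalous, the kernel of any specialisation of $\Phi$ is the corresponding Selmer group.

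Take $B=A$ and $\mathcal G=G$, and suppose that the places of $F$ above $S$ are generic. Then the complex is self-dual and $\Phi$ has cokernel $\Sel_p(A_F)^\vee$. If moreover $L(A/F,1)\ne0$, the reformulation of C$_p(A,\Z[G])$ proved in \cite{BMW} and recalled in \cite[\S3.2]{BM} says that the conjecture is valid if and only if, for every choice of $\mathbb C\cong\mathbb C_p$,
\begin{equation}\label{criterion}
\Bigl(\rho\mapsto\frac{\cL_{S_r}(\rho)}{\Omega(A/k)^{\rho(1)}\Det(\Phi)(\rho)}\Bigr)\in\Det(\Zp[G]^\times).
\end{equation}

If $\mathcal G=\Gamma\times\Delta$ with $\Delta$ an abelian $p$-group, we set $D_S:=\det\Phi\in\Lambda[\Delta]$. We write $D_S(\chi)\in\Lambda[\chi]$ for its image under a character $\chi$ of $\Delta$. For $v\notin S$ one has $D_{S\cup\{v\}}\sim P_vD_S$. By Shapiro's lemma, $\prod_\chi D_S(\chi)$ is the element of $\Lambda$ attached to the field cut out by $\Delta$.

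For trivial $\Delta$, one has $D_\emptyset\neq0$ if and only if $\Sel_p(B_{L^{\rm cyc}})^\vee$ is torsion. This holds if $\Sel_p(B_L)$ is finite. The product formula also shows that the condition $\bar D_\emptyset\ne0$ persists in the $p$-extensions that we consider. We say that $B$ is \emph{even} if it has root number $+1$ and $D_\emptyset\neq0$.

\subsection{Modular symbols}\label{symbols}

We set
\[
X_L:={\rm PGL}_2(L)\backslash{\rm PGL}_2(\mathbb A_L)/K_0(\mathfrak N){\rm PO}_2(\mathbb R)^d .
\]
This is an orbifold whose stabilisers have order prime to $p$, because $p\geq 7$ is unramified in $L$. Let $\mathfrak m$ be the maximal ideal of the Hecke algebra attached to $B[p]$, and let $\mathbb T$ be the corresponding local Hecke algebra over $\Zp$.

Caraiani and Tamiozzo \cite{CT} prove that, when the residual representation has insoluble image, the $\mathfrak m$-part of the mod $p$ cohomology of a Hilbert modular variety is concentrated in degree $d$ and agrees with that of the cohomology with compact support. The Hochschild-Serre spectral sequence and Poincar\'e duality transfer this to $X_L$ and to its cover defined by ${\rm PSO}_2(\mathbb R)^d$. So the $\mathfrak m$-part of the Borel-Moore homology of $X_L$ is a free $\Zp$-module $\cM_L$ in degree $d$.

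Let $\phi_L:\cM_L\to\Zp$ be a surjective map with the Hecke eigenvalues of $f$. Integration of the normalised differential of $f$ is a multiple $\Omega^+_L\phi_L$. The totally odd part of the homology of the cover defines $\Omega^-_L$ in the same way. We absorb powers of $2$, $i$ and $\sqrt{d_L}$ into these periods.

Let $\chi'$ be a totally even or totally odd character of order prime to $p$ that is unramified at $p\mathfrak N$. The standard construction \cite{Ma,Dim} gives $\theta^{\chi'}_S\in\Lambda[\chi'][\Delta]$ with
\[
\chi(\theta_S^{\chi'})=\mathcal E_p(\chi'\chi)\,\cL_S(\chi'\chi)/\Omega_L^\pm
\]
for all characters $\chi$ of $\Gamma\times\Delta$ of finite order. Here $\cL_S$ refers to $B$, and $\mathcal E_p$ is the usual factor at $p$, which is compatible with induction in extensions unramified at $p$. There is likewise an element $\vartheta^{\chi'}_S\in\Zp[\chi'][\Delta]$ with values $\cL_S(\chi'\chi)/\Omega^\pm_L$; its construction is recalled in \S\ref{smith}. We omit $\chi'$ when it is trivial. Then $\theta_S|_{T=0}\sim\vartheta_S$ by (f), and $\theta_{S\cup\{v\}}\sim P_v\theta_S$.

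Let $t_f$ generate the ideal of $\mathbb T$ on which $\mathbb T$ acts by the eigenvalues of $f$, and let $c_f$ be its eigenvalue on $f$. Hida's canonical period is $\Omega_L^\can:=\langle f,f\rangle/c_f$, where the Petersson product is normalised as the cup product of differentials.

\begin{lem}\label{multone}
The number $s:=v_p(\Omega_L^+\Omega_L^-/\Omega_L^\can)$ is a non-negative integer. If $s=0$ and $B=A_L$, then $\cM_L$ is free of rank one over $\mathbb T$.
\end{lem}
\begin{proof}
Let $m^*$ generate the $f$-eigenspace of $\cM_L$. Poincar\'e duality gives $\langle f,f\rangle\sim\phi_L(m^*)\Omega^+_L\Omega^-_L$. Choose $m$ with $\phi_L(m)=1$. Then $t_fm$ is a multiple of $m^*$, and applying $\phi_L$ shows that $t_fm\sim p^sm^*$.

Now let $B=A_L$. By (b) every form belonging to $\mathfrak m$ is new, so $\mathbb T$ and $\cM_L$ have the same rank. Moreover $\mathbb T$ is Gorenstein \cite[Th.~11.1]{Fu}, so $t_f$ generates the socle of $\mathbb T/p$. If $s=0$, the map $\mathbb T/p\to\cM_L/p$ defined by $m$ is therefore injective, and hence bijective.
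\end{proof}

For $B=A_L$ we also recall that $\mathbb T$ is generated by the Hecke operators outside any finite set of places. Indeed, the operators at $\mathfrak N$ act as $\pm1$, and the others are determined by the Galois representation.

\subsection{Relevant results of Wan and others}

A CM quadratic extension $M/L$, with character $\eta$, is \emph{suitable} for $B$ and $S$ if the following conditions hold. It is ramified at some finite place. Every place whose residue characteristic divides $pd_L$ or lies below $S$ splits in $M$. Every place dividing $\mathfrak N$ splits in $M$, except that for odd $d$ one place of multiplicative reduction is inert. Then $B$ and its twist $B^\eta$ have the same root number. We set
\[
\Theta_S:=p^s\theta_S\theta_S^\eta,\qquad \bD_S:=D_{B,S}\cdot D_{B^\eta,S}.
\]
Thus $\Theta_S$ is normalised by $\Omega_L^\can$. We use the following results.
\begin{itemize}
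\item[(R1)] For trivial $\Delta$, the element $\Theta_\emptyset$ divides $\bD_\emptyset$ in $\Lambda$ (Wan \cite[Th.~3 and Th.~82]{Wan}).
\item[(R2)] Let $l\nmid p\,d_MN\mathfrak N$ be a prime and let $\mathfrak l\mid l$ be a place of $L$ of degree one. For infinitely many characters $\xi$ of the $\mathfrak l$-anticyclotomic $\Z_l$-extension of $M$, the number $L(B/M,\xi,1)/\Omega^\can_L$ is a $p$-adic unit (Hung \cite{Hu}).
\item[(R3)] If $L(B,1)\ne0$, then $\Sel_p(B_L)$ is finite \cite{N2}. If $B$ has root number $+1$, then its $p$-Selmer group has even dimension (by \cite{N3} and the Cassels-Tate pairing).
\item[(R4)] Suppose that $A_L$ and $B$ have root number $+1$. Then there are infinitely many suitable $\eta$ with $L(B^\eta,1)\ne0$ \cite[Th.~B]{FH}.
\end{itemize}
Wan's theorem is a divisibility in several variables. The characteristic ideal in question is generated by the determinant of a Selmer complex, so the divisibility specialises to (R1). His hypotheses (see also \cite[\S3]{BCS}) follow from (a)--(e) and suitability. The case of Ihara's lemma that he needs for odd $d$ is proved in \cite{MS}. Hung uses the Gross period, which in our situation agrees with $\Omega_L^\can$ up to a unit; see \cite[Th.~86]{Wan} and \cite[\S1.1]{LX}. For (R4), note that if $d$ is odd then the root number forces $A_L$ to have a place of bad reduction.

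\begin{lem}\label{wan}
If $M$ is suitable, then $\prod_\chi\Theta_S(\chi)$ divides $\prod_\chi\bD_S(\chi)$ in $\Lambda$, where $\chi$ runs over the characters of $\Delta$.
\end{lem}
\begin{proof}
The field $L'$ cut out by $\Delta$ is admissible and $ML'/L'$ is suitable. So (R1) gives the claim with the first product multiplied by $c=(\Omega_L^\can)^{|\Delta|}/\Omega_{L'}^\can$. It suffices to show that $c$ is integral.

Choose $\xi$ as in (R2), with $l\nmid p^2-1$ and $l$ not below $S$. The roots of $P_v$ modulo $p$ lie in $\mathbb F_{p^2}$, and the places above $S$ have Frobenius elements of infinite order in the $\Z_l$-extension. We may thus assume that $L_S(B/M,\xi,1)/\Omega^\can_L$ is a unit.

Let $g_\chi$ be the theta series of weight one attached to $\xi\chi$, deprived of its coefficients not prime to $S$. Let $\mathfrak M$ be a common level for these forms that is divisible by $\mathfrak N$ and prime to $p$. Let $E_\chi$ be the Eisenstein series of weight one, level $\mathfrak M$ and inverse nebentypus that occurs in Rankin's method, normalised to have constant term $\sqrt{d_L}(2\pi i)^{-d}L_{\mathfrak M}(\eta\chi^2,1)$. Then \cite[\S4]{Sh} gives
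\[
L_S(B/M,\xi\chi,1)\sim\langle\Tr^{\mathfrak M}_{\mathfrak N}(g_\chi E_\chi),f\rangle .
\]
The Fourier coefficients of $g_\chi$ and $E_\chi$ are the values at $\chi$ of elements of $\bar\Z_p[\Delta]$. For the constant terms this follows from \cite{DR}, since the ray class field modulo $\mathfrak M$ does not contain $\mu_p$. By the $q$-expansion principle the trace has the same property. Finally, $\langle h,f\rangle/\Omega^\can_L$ is the first Fourier coefficient of $t_fh$.

Hence the numbers $L_S(B/M,\xi\chi,1)/\Omega_L^\can$ are, up to units, the values of one element of the local ring $\bar\Z_p[\Delta]$. So they are all units. The same formula over $L'$ shows that $c$ times their product is integral.
\end{proof}

\section{The proofs}\label{proofs}

We deduce our theorems from two propositions.

\begin{prop}\label{abelian}
Let $L$ be admissible with $A_L$ even, and let $S$ consist of generic places. Then $\theta_S\sim D_S$ in $\Lambda[\Delta]$ for every abelian $p$-extension of $L$ unramified outside $S$. Moreover, $\cM_L$ is free of rank one over $\mathbb T$.
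\end{prop}

Next let $L/K$ be a cyclic extension of admissible fields, with group $C$ of order $p^n>1$, and let $L'$ be the intermediate field with $[L:L']=p$. Let $S$ be a set of generic places of $K$ outside which $L/K$ is unramified. Let $\chi'$ be a totally even character of $G_K$, of order prime to $p$ and unramified outside $S$. For an intermediate field $E$, let $\Delta_E$ be the Galois group of its maximal abelian $p$-extension unramified outside $S$. Let $\vartheta_E\in\Zp[\chi'][\Delta_E]$ be the element $\vartheta^{\chi'}_S$ for $A_E$. We write $\ver$ for the ring homomorphism given by the transfer on group elements and by Frobenius on coefficients.

\begin{prop}\label{transfer}
Assume, for every $E$, that $\cM_E$ is free of rank one over its Hecke algebra and that $\vartheta_E$ has non-zero image in $\bar{\mathbb F}_p[\Delta_K]$. Then there is $c\in\Zp^\times$ such that
\[
\vartheta_L\equiv c\cdot\ver(\vartheta_{L'})\pmod{\Tr_C(\Zp[\chi'][\Delta_L])}.
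\]
\end{prop}

\subsection{Two auxiliary variables}\label{auxiliary}

Let $B_i$ be at most five distinct even curves over $L$, as in Section \ref{review}. Write $\cS_i$ for their $p$-Selmer groups. Let $M_0\supseteq L$ be a Galois number field, unramified at $p$, over which they all become isomorphic to $A$. Cocycles representing bases of the $\cS_i$ define a homomorphism
\[
G_{M_0}\to\Hom(\textstyle\bigoplus_i\cS_i,A[p])\rtimes{\rm GL}_2(\Fp).
\]
It is surjective. Indeed, the inertia groups at $p$ generate ${\rm GL}_2(\Fp)$. So $\Gal(M_0(A[p])/L)$ has a central element acting as $-1$ on each $B_i[p]$, and restriction of cohomology classes to $M_0(A[p])$ is injective. Surjectivity follows because the $B_i[p]$ are absolutely irreducible and pairwise non-isomorphic. The subgroup defined by ${\rm SL}_2(\Fp)$ is perfect, and hence
\begin{equation}\label{perfect}
\text{the second derived group $G''_{M_0}$ maps onto }\Hom(\textstyle\bigoplus_i\cS_i,A[p])\rtimes{\rm SL}_2(\Fp).
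\end{equation}

A homomorphism $\psi:G_L\to\Fp$ that is ramified only at generic places defines a Bockstein map on the Selmer complex of $B_i[p]$. By duality this is a symmetric pairing on $\cS_i$ (see \cite[Ch.~11]{N1}).

\begin{lem}\label{heights}
Let $\beta_i$ be symmetric pairings on the $\cS_i$ and let $m\geq1$. There are infinitely many generic places $q$, whose residue characteristic splits completely in $M_0$, with the following property. There is a homomorphism $G_L\to\Z/p^m$, totally ramified at $q$ and unramified elsewhere, whose reduction $\psi$ induces every $\beta_i$.
\end{lem}
\begin{proof}
For basis elements $c,c'$ of $\cS_i$, the class $c\cup c'\in H^2(L,\mu_p)$ is locally trivial. So $c\cup c'=d\varepsilon$ for a cochain $\varepsilon$. Choose a finite set $\Sigma$ of places, containing those above $p\infty$, outside which all these data are unramified and such that $\cO_{L,\Sigma}$ is principal.

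Let $q\notin\Sigma$ be generic and split in $L(\mu_{p^m},(\cO_{L,\Sigma}^\times)^{1/p^m})$. The power residue symbol on the units at $q$ extends to a character of the id\`ele class group that is trivial at $\Sigma$ and unramified outside $q$.

The pairing of $c$ and $c'$ is $\pm\sum_v{\rm inv}_v(\psi\cup(\varepsilon-\varepsilon_v))$, where $\varepsilon_v$ is the trivialisation of $c\cup c'$ supplied by the local condition at $v$. Only $q$ contributes. There $c=db$ for a unique $b$, and $\varepsilon_q=b\cup c'$. With $\sigma=\Fr_q$ and $\mu_p$ identified with $\Fp$, the pairing is thus, up to a fixed sign,
\[
\varepsilon(\sigma)-\langle(\sigma-1)^{-1}c(\sigma),c'(\sigma)\rangle ,
\]
where $\langle\ ,\ \rangle$ is the Weil pairing. This is a locally constant function of $\sigma$.

By (\ref{perfect}) we can take $\sigma\in G''_{M_0}$ with trace zero on $A[p]$. Such an element fixes the Kummer extension above. If $g,h\in G_{M_0}''$ act trivially on $A[p]$, then replacing $\sigma$ by $[g,h]\sigma$ changes the displayed expression by
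\[
\pm\bigl(\langle c(g),c'(h)\rangle-\langle c(h),c'(g)\rangle\bigr).
\]
By (\ref{perfect}) these changes generate all families of symmetric pairings on the $\cS_i$. Chebotarev's theorem completes the proof.
\end{proof}

Each $r_i=\dim\cS_i$ is even by (R3). If $r_i>0$, we identify $\cS_i$ with a field $\Fp(\alpha_i)$ and take the pairings $\beta_{i,1}=\Tr(xy)$ and $\beta_{i,2}=\Tr(\alpha_ixy)$. We choose the $\alpha_i$ with distinct minimal polynomials. The forms $\det(z_1\beta_{i,1}+z_2\beta_{i,2})$ are then irreducible of degree $r_i\ge2$ and pairwise coprime.

Let $Y\cong\Zp^2$ be a multiplicative group with basis $y_1,y_2$, and set
\[
z_j=y_j-1,\qquad R=\Lambda[[Y]]=\Zp[[T,z_1,z_2]].
\]
Two applications of Lemma \ref{heights} give, for each $m$, a set $Q_m$ of two generic places outside $S$ and a surjection $G_L\to Y/Y^{p^m}$ unramified outside $Q_m$.

We fix a non-principal ultrafilter on the integers $m$. By compactness, the elements $D_{S\cup Q_m}$, $\theta_{S\cup Q_m}$ and $\Theta_{S\cup Q_m}$ of $\Lambda[\Delta\times Y/Y^{p^m}]$ have limits in $R[\Delta]$, and divisibilities pass to the limit. We write $D(\chi)$, $\theta(\chi)$ and $\Theta(\chi)$ for the images of these limits in $R[\chi]$, and omit $\chi$ when it is trivial.

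Suppose that $S$ consists of generic places. A minimal matrix $\Phi$ for $B_i$ has size $r_i$ and is congruent to $z_1\beta_{i,1}+z_2\beta_{i,2}$ modulo $(p,T)+(z_1,z_2)^2$. So $\bar D_{B_i}(0,z_1,z_2)$ has the form chosen above as its leading term. It follows that each $\bar D_{B_i}$, and each $D_{B_i}(\chi)$, is irreducible or a unit, and that they are coprime for distinct $i$. Also, if $t\in p\Zp$ and $\psi\ne1$ is a character of $Y$ with finite image $\langle\zeta\rangle$, then
\begin{equation}\label{valuation}
v_p(D_{B_i}(t,\psi))=r_i\,v_p(\zeta-1).
\end{equation}

\subsection{The proof of Proposition \ref{abelian}}

We take $M_0$ to contain the field cut out by $\Delta$. The main point is the following.

\begin{lem}\label{rigid}
Suppose that $M\subseteq M_0$ is suitable for $B$ and $S$, and that $B$ and $B^\eta$ are among the $B_i$. Then $\Theta(\chi)\sim\bD(\chi)$ in $R[\chi]$ for each character $\chi$ of $\Delta$.
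\end{lem}
\begin{proof}
Write $r$ and $r'$ for the Selmer ranks of $B$ and $B^\eta$, and $D$ for $D_B$. For $\lambda\in\Zp$, the \emph{line} $\lambda$ is the locus $y_2=y_1^\lambda$. A subscript $\lambda$ denotes restriction to it, which is a power series in $T$ and $z_1$.

\emph{Step 1: a bound for $\bar\Theta$.} Choose $t\in p\Zp$ with $\bD(t,1)\ne0$. We apply Lemma \ref{wan} to the group of characters $\psi$ of order dividing $p^i$ on the line $\lambda$. By (\ref{valuation}) this gives
\[
\sum_\psi v_p(\Theta(t,\psi))\le v_p(\bD(t,1))+i(r+r').
\]
Letting $i$ grow, we see that $\bar\Theta_\lambda(0,z_1)$ is non-zero and has order at most $r+r'$. This proves the lemma if $r=r'=0$.

Each coefficient of $\bar\bD_\lambda\bar\Theta_\lambda\in\Fp[[T]][[z_1]]$ is a locally constant function of $\lambda$. So we can fix $e$ such that, for every $\lambda$, the first non-zero coefficient is not divisible by $T^{p^e}$. We set $g=\gamma^{p^e}y_1$.

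\emph{Step 2: Kolyvagin primes.} Suppose that $r>0$. Fix $n$ with $p^n\ge r$ and $\chi^{p^n}=1$. Set $\cO=\Zp[\mu_{p^n}]$ and $R_\cO=R\otimes\cO$, and let $\pi$ be a uniformiser of $\cO$.

For each $m$, choose $\sigma_0$ in a pro-$p$ Sylow subgroup of $G_{M_0}$ with image $g$ in $\Gamma\times Y/Y^{p^m}$. Let $c_1,\dots,c_r$ be a basis of the $p$-Selmer group $\cS$ of $B$. By (\ref{perfect}) there are $\sigma_1,\dots,\sigma_r\in G''_{M_0}$ which act on $B[p]$ as a non-trivial unipotent element with fixed line $W$, and for which $c_j(\sigma_i)\notin W$ exactly when $i=j$.

Choose places $\ell_i$ of degree one whose Frobenius elements are sufficiently close to $\sigma_0^{p^{2n}}\sigma_i$. They split in $M_0$ and in the Kummer extension of exponent $p^n$ used in Lemma \ref{heights}. So there is a homomorphism $G_L\to\Z/p^n$ that is totally ramified at each $\ell_i$ and unramified elsewhere. Localisation maps $\cS$ isomorphically to the sum of the unramified cohomology groups at the $\ell_i$. By global duality, dropping the local conditions at the $\ell_i$ therefore does not enlarge $\cS$.

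We add the $\ell_i$ to $S\cup Q_m$, replace $\Delta$ by $\Delta\times\Z/p^n$ and mark the resulting limits with a prime. The limit of $P_{\ell_i}$ reduces to $(g-1)^{2p^{2n}}$. With $N=4rp^{2n}$, every $\cO$-valued character $\omega$ of $\Delta\times\Z/p^n$ thus satisfies
\begin{equation}\label{reduction}
\overline{\bD'(\omega)}\sim(g-1)^N\bar\bD,\qquad\overline{\Theta'(\omega)}\sim(g-1)^N\bar\Theta,\qquad\overline{D'(\omega)}\sim(g-1)^{N/2}\bar D .
\end{equation}

Fix a character $\nu\ne1$ of $\Z/p^n$ and put $\omega=\chi\nu$. Let $h$ be the prime factor of $D'(\omega)$ in $R_\cO$ whose reduction is divisible by $\bar D$. Then $\bar h\sim(g-1)^a\bar D$, and we claim that $a>0$.

Otherwise $h(0,z_1,0)$ has Weierstrass degree $r$. It then has a root $z$ with $v_p(z)\ge v_p(\pi)/r$, in a finite extension $\cO_1$ of $\cO$ with maximal ideal $\mathfrak m_1$. Let $\zeta$ generate the image of $\nu$ and set $R_1=\cO_1/(\zeta-1)\mathfrak m_1$. In $R_1$ we have $p=0$ and $(1+z)^{p^{2n}}=1$. At the point $(0,z,0)$ the limit matrix kills a primitive vector. For some $m$ we therefore get a cocycle $c$, representing an element of the twisted Selmer group of $B[p]\otimes R_1$, whose class modulo $\mathfrak m_1$ is non-zero.

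At $\ell_i$, choose a generator $\tau$ of tame inertia with $\nu(\tau)=\zeta$ and a Frobenius element $\sigma$ with $\nu(\sigma)=1$. Then $\sigma$ acts on $B[p]\otimes R_1$ through the unipotent element. The relation $\sigma\tau=\tau^{N\ell_i}\sigma$ gives
\[
(\sigma-1)c(\tau)=(\zeta-1)c(\sigma).
\]
The left side lies in $W\otimes R_1$. So $c(\sigma)$ lies in the line spanned by $W$ modulo $\mathfrak m_1$. But the reduction of $c$ is cohomologous to a combination of the $c_j$, and this forces the coefficient of each $c_i$ to vanish. This contradiction proves the claim.

\emph{Step 3: comparison of zeros.} Let $\psi$ be a character of sufficiently large order $J$ on a line $\lambda$. Now set $\zeta=\psi(y_1)$ and $\delta=v_p(\zeta-1)$. By Lemma \ref{wan},
\begin{equation}\label{divides}
\prod_{j\bmod J}\Theta'(\omega^j)(T,\psi^j)\quad\text{divides}\quad\prod_{j\bmod J}\bD'(\omega^j)(T,\psi^j).
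\end{equation}
We count zeros on the circle $v_p(T)=\delta/p^e$.

If $(r+r'+1)v_p(\zeta^j-1)>v_p(\pi)/2$, then $\psi^j$ has bounded order and $\omega^j=1$. The $j$-th factor on the right then belongs to a fixed finite set of power series. These are non-zero, by (\ref{valuation}) and because $B$ and $B^\eta$ are even. So they have no zero on the circle.

For the other $j$, the choice of $e$ implies that a single monomial dominates each of $\bD(T,\psi^j)$ and $\Theta(T,\psi^j)$ on the circle, and that its valuation is at most $v_p(\pi)/2$. By (\ref{reduction}), each of the two $j$-th factors in (\ref{divides}) is then an invertible function on the circle times a function
\[
((1+T)^{p^e}\zeta^j-1)^N+\varepsilon(T),\qquad v_p(\varepsilon)\ge v_p(\pi)/2>N\delta .
\]
By Rouch\'e's theorem it has no zero on the circle if $p\mid j$, and exactly $Np^e$ zeros if $p\nmid j$. Each zero $t$ satisfies
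\begin{equation}\label{close}
v_p((1+t)^{p^e}\zeta^j-1)\ge v_p(\pi)/2N .
\end{equation}
Hence the two sides of (\ref{divides}) have the same zeros on the circle, and all of them come from indices prime to $p$.

Since $a>0$, the same argument gives a zero $t$ of $h(T,\psi)$ on the circle. It is a zero of the right side of (\ref{divides}) for the index $1$, and hence of the left side for some index $j$. Applying (\ref{close}) to both indices shows that the order of $\xi=\psi^{j-1}$ divides a power $p^b$ that depends only on $n$ and $r$. In particular $\omega^j=\omega$. We let characters $\xi$ of $Y$ act on power series by $y\mapsto\xi(y)y$. Then $(t,\psi)$ is a common zero of $h$ and $\xi\Theta'(\omega)$.

\emph{Step 4: removing $\xi$.} For $i\in\{0,1\}$, let $\Xi_i$ be the set of characters of order dividing $p^b$ that lie on a line $\lambda\equiv i\pmod p$. Set $\Pi_i=\prod_{\xi\in\Xi_i}\xi\Theta'(\omega)\in R_\cO$.

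If $h$ did not divide $\Pi_i$, their common zeros would lie on finitely many irreducible curves. By Step 3, each of the infinitely many lines $\lambda\equiv i$ would contain such a curve on which $y_1$ is not constant. This is impossible, since two lines meet only where $y_1$ is a root of unity of bounded order. So $h$ divides $\Pi_i$.

Let $h'$ be the prime factor of $h$ over $\cO[\mu_{p^b}]$ whose reduction is divisible by $\bar D$. We obtain $\xi_i\in\Xi_i$ such that $\xi_i^{-1}h'$ divides $\Theta'(\omega)$. In particular $\bar D$ divides $\bar\Theta$. Steps 2 and 3 apply equally to $B^\eta$, so $\bar\bD$ divides $\bar\Theta$. Step 1 now gives
\begin{equation}\label{modp}
\bar\Theta\sim\bar\bD .
\end{equation}
Thus $\bar D$ divides the reduction of $\Theta'(\omega)$ exactly once, and so $\xi_0^{-1}h'\sim\xi_1^{-1}h'$.

Suppose that $\xi_0\ne\xi_1$. Then $\xi h'\sim h'$ for some $\xi$ of order $p$. The reduction of $(\xi h'-h')/(\zeta_p-1)$ is $\partial\bar h'$, where $\partial$ is a non-zero $\Fp$-linear combination of the $y_j\,\partial/\partial y_j$. So $\bar h'$ divides $\partial\bar h'$, and hence $\bar D$ divides $\partial\bar D$. The leading form of $\bar D(0,z_1,z_2)$ is then killed by a non-zero $\Fp$-linear combination of the $\partial/\partial z_j$. This is impossible, as the form is separable and has no zero in $\mathbb P^1(\Fp)$. Therefore $\xi_0=\xi_1\in\Xi_0\cap\Xi_1=\{1\}$, and $h'$ divides $\Theta'(\omega)$.

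\emph{Step 5: removing $\nu$.} Let $R_2$ be the localisation of $R[\chi]$ at the prime above $p$ defined by $\bar D$. Let $R_3\supset R_2$ be its localisation at the height one prime above $p$. Neither ring depends on $n$.

The quotients $u(\nu)=\Theta'(\chi\nu)/\bD'(\chi\nu)$ are the values of an element of $R_3[\Z/p^n]$. So $\sum_\nu u(\nu)\in p^nR_3$. By Step 4, $u(\nu)$ is integral over $R_2$ for $\nu\ne1$. Hence $u(1)\in R_2+p^nR_3$. The Euler factors at the $\ell_i$ cancel in $u(1)$, and we obtain
\[
\Theta(\chi)\in\bD(\chi)R_2+p^nR_2 .
\]
As $n$ is arbitrary, Krull's theorem shows that $D(\chi)$ divides $\Theta(\chi)$ in $R_2$. Since $D(\chi)$ is prime, it does so in $R[\chi]$. The same holds for $B^\eta$. So $\bD(\chi)$ divides $\Theta(\chi)$, and the quotient is a unit by (\ref{modp}).
\end{proof}

We can now prove Proposition \ref{abelian}. By (R4), choose suitable characters $\eta_1,\eta_2$ for $A_L$, and then suitable characters $\eta_3,\eta_4$ for $B=A_L^{\eta_1}$, so that the four twists have non-zero central values and are distinct from each other and from $A_L$. They are even by (R3). We apply \S\ref{auxiliary} to these five curves.

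By Lemma \ref{rigid}, $\theta_A(\chi)$ divides $D_A(\chi)D_{A^{\eta_i}}(\chi)$ for $i=1,2$. So it divides $D_A(\chi)$. In the same way $\theta_B(\chi)$ divides $D_B(\chi)$. The lemma also gives
\[
p^s\,\theta_A(\chi)\,\theta_A^{\eta_1}(\chi)\sim D_A(\chi)D_B(\chi).
\]
The right side has non-zero reduction. So $s=0$, and Lemma \ref{multone} proves the claim about $\cM_L$.

By the interpolation formula, $\theta_A^{\eta_1}$ is the product of $\theta_B$, a constant and a group element. So $D_A(\chi)$ is coprime to $\theta_A^{\eta_1}(\chi)$, and therefore $\theta_A(\chi)\sim D_A(\chi)$ for all $\chi$. The quotient of the two limits thus lies in $R[1/p][\Delta]$. It also lies in $R_{(p)}[\Delta]$, because $\bar D_A\neq0$. Hence it lies in the local ring $R[\Delta]$, where it is a unit. We conclude by setting $y_1=y_2=1$, since the Euler factors at $Q_m$ are units. \qed

\subsection{The proof of Proposition \ref{transfer}}\label{smith}

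We first realise $\vartheta_L$ by a $C$-invariant cycle. For $v\in S$, let $c_v$ be the maximum of $1$ and the conductor exponent of $\chi'$, and set $\mathfrak f=\prod_{v\in S}v^{c_v}$. In $\prod_{v\in S}K_v$ choose generators $x$ of $\mathfrak f$ and $x'$ of $(\mathfrak f\mathfrak d_K)^{-1}$. Let $\mathbf e_L$ be the standard additive character at the places above $S$. For $b\in\cO_L/\mathfrak f$ we define the rational integer
\[
n_L(b)=\sum_{y\in(\cO_L/\mathfrak f)^\times}\mathbf e_L((1-b)x'y).
\]
Let $U_{\mathfrak f}$ be the group of finite unit id\`eles congruent to $1$ modulo $\mathfrak f$. The group $\cC_L=L^\times\backslash\mathbb A_L^\times/\{\pm1\}^dU_{\mathfrak f}$ is an oriented manifold of dimension $d$. Its group of components is the ray class group $\Cl_L$ modulo $\mathfrak f$. We set $Z_L=\cC_L\times\cO_L/\mathfrak f$ and consider the proper $C$-equivariant map
\[
Z_L\to X_L\times\Cl_L,\qquad(y,b)\mapsto\left(\begin{pmatrix}y&0\\0&1\end{pmatrix}\begin{pmatrix}x&b\\0&1\end{pmatrix},[y]\right).
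\]
The fundamental class of $Z_L$, weighted by $n_L$, gives an element $\mathbf c_L$ of $\cM_L[\Cl_L]^C$.

We evaluate $\phi_L(\mathbf c_L)$ at a character $\chi'\chi$, with $\chi$ of $p$-power order, by unfolding Hecke's integral. The Whittaker function of the newform is $a(y\mathfrak d_L)/N(y\mathfrak d_L)$. Each place outside $S$ contributes its Euler factor and its unramified Gauss sum.

For $y\in(\mathfrak f\mathfrak d_L)^{-1}$, the sum $\sum_bn_L(b)\mathbf e_L(by)$ is a fixed integer prime to $p$ times $\mathbf e_L(y)$ if $y/x'$ is a unit, and is zero otherwise. Let $w$ lie above $v\in S$, with ramification index $e_w$. Since $L/K$ is tame, $1/x'$ generates the product of $\mathfrak d_L$ and the conductor of $\chi'\chi$ at $w$, where we replace that conductor by $w$ if it is trivial. So, up to a constant in $\Zp^\times$, the place $w$ contributes $a(w^{e_w-1})$ times the modified local Gauss sum that occurs in $\cL_S$.

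If $e_w>1$, then $Nw\equiv1\pmod p$. The Frobenius eigenvalues $\alpha,\beta$ at the generic place $w$ are then distinct modulo $p$, and $a(w^{e_w-1})\equiv(\alpha-\beta)^{e_w-1}$ is a unit. In summary,
\begin{equation}\label{hecke}
\text{the $\chi'$-component of $\phi_L(\mathbf c_L)$ belongs to }\Zp^\times\cdot\vartheta_L .
\end{equation}

We next compare $L$ with $L'$. Let $C_0$ be the subgroup of $C$ of order $p$. By tameness $U_{\mathfrak f}$ is cohomologically trivial, and so $\cC_L^{C_0}=\cC_{L'}$ and $Z_L^{C_0}=Z_{L'}$. The normal bundle is trivial, with fibre $(L\otimes\mathbb R)/(L'\otimes\mathbb R)$. As $C$ acts freely on the sphere in this representation, its Euler class $\epsilon$ is a unit in the Tate cohomology ring $\hat H^*(C,\Zp)$.

By the Tate homology of a $C$-space we mean the Tate hypercohomology of $C$ with coefficients in its Borel-Moore chain complex. It vanishes if the action is free. Write $\iota$ for the maps from spaces attached to $L'$ to those attached to $L$. As $C$ acts freely outside $Z_{L'}$, the map $\iota_*$ on the Tate homology of $Z_{L'}$ is bijective. The self-intersection formula $\iota^!\iota_*=\epsilon$ then gives $[Z_L]=\epsilon^{-1}\iota_*[Z_{L'}]$.

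Let $b\in\cO_{L'}/\mathfrak f$ have stabiliser $C'$ in $C$. The terms of $n_L(b)$ that are not fixed by $C_0$ form free $C'$-orbits. The others add up to a Galois conjugate of the integer $n_{L'}(b)$. So $n_L(b)\equiv n_{L'}(b)\pmod{|C'|}$, and $n_L-n_{L'}$ is a trace on $Z_{L'}$. Hence, in Tate homology,
\begin{equation}\label{localise}
n_L[Z_L]=\epsilon^{-1}\iota_*(n_{L'}[Z_{L'}]).
\end{equation}

Let $\cH_L$ be the abstract Hecke algebra over $\Zp$, with basis the operators $T(\mathfrak a)$ for $\mathfrak a$ prime to $p\mathfrak N\mathfrak f$. We define a linear map
\[
\iota:\cH_{L'}[\Cl_{L'}]\to\cH_L[\Cl_L],\qquad T(\mathfrak a)[y]\mapsto T(\mathfrak a\cO_L)[y].
\]
Above a point of $X_{L'}$, the correspondence $T(\mathfrak a\cO_L)$ is a sum over sublattices. By unramified descent, the sublattices stable under $C_0$ are exactly those that define $T(\mathfrak a)$. In an orbit sum of such correspondences the remaining part carries a free action of $C$, and so induces zero on Tate homology. For $C$-invariant $t$ we thus have
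\begin{equation}\label{brauer}
\iota(t)\circ\iota_*=\iota_*\circ t .
\end{equation}

Let $\lambda_L:\cH_L[\Cl_L]\to\Zp[\Cl_L]$ be given by the eigenvalues of $A_L$. We claim that, for invariant $t$,
\begin{equation}\label{gauss}
\lambda_L(\iota(t))\equiv\ver(\lambda_{L'}(t))\pmod{\Tr_C\Zp[\Cl_L]}.
\end{equation}
It suffices to show that $a(\mathfrak a\cO_L)\equiv a(\mathfrak a)\pmod{|C'|}$ if $\mathfrak a$ is fixed by $C'\supseteq C_0$. By multiplicativity we may assume that $\mathfrak a$ is generated by the $i$-th power of a prime $v$ of $L^{C'}$. If $v$ splits completely in $L$, the claim is the congruence $z^{|C'|}\equiv z^{|C'|/p}$ for integers $z$. If $v$ has residue degree $p^j>1$, it follows by raising the congruence ${\rm tr}(\Sigma^{p^j})\equiv{\rm tr}(\Sigma^{p^{j-1}})\pmod{p^j}$ to the power $|C'|/p^j$. Here $\Sigma$ is the matrix of $\Fr_v$ on ${\rm Sym}^iT_pA$.

Choose an invariant $t\in\cH_{L'}$ that lies in every maximal ideal in the support of the homology of $X_{L'}$ except $\mathfrak m$. By (\ref{gauss}), $\iota(t)$ acts invertibly on $\cM_L$. So by (\ref{brauer}) those other maximal ideals contribute nothing to $\cM_L$. Hence $\epsilon^{-1}\iota_*$ induces a map
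\[
j:\hat H^0(C,\cM_{L'}[\Cl_{L'}])\to\hat H^0(C,\cM_L[\Cl_L]).
\]
It sends $\hat H^0(C,\cM_{L'})$ to $\hat H^0(C,\cM_L)$, and $j(\mathbf c_{L'})=\mathbf c_L$ by (\ref{localise}).

We now prove, by induction on $[L:K]$, that $\mathbf c_L=t_Lm_L$ for an invariant generator $m_L$ of the $\cH_L$-module $\cM_L$ and an invariant $t_L\in\cH_L[\Cl_L]$. For $L=K$ this holds by assumption. Given $m_{L'}$ and $t_{L'}$, let $m_L\in\cM_L^C$ represent $j(m_{L'})$. By (\ref{brauer}) there is $\mathbf b\in\cM_L[\Cl_L]$ with
\[
\mathbf c_L=\iota(t_{L'})m_L+\Tr_C(\mathbf b).
\]
If $p$ divided $\phi_L(m_L)$, then by (\ref{hecke}) the image of $\vartheta_L$ in $\bar{\mathbb F}_p[\Delta_K]$ would vanish. So $\phi_L(m_L)$ is a unit, and $m_L$ generates the cyclic module $\cM_L$. We write $\mathbf b=t'm_L$ and set $t_L=\iota(t_{L'})+\Tr_C(t')$. This completes the induction.

Finally, $\phi_L(\mathbf c_L)=\phi_L(m_L)\lambda_L(t_L)$, and likewise for $L'$. The proposition now follows from the definition of $t_L$ together with (\ref{hecke}) and (\ref{gauss}). \qed

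\subsection{A criterion for determinants}

Let $\cO$ be a finite unramified extension of $\Zp$, with Frobenius $\varphi$ and group of roots of unity $\mu$. Let $\tilde P\to P$ be a surjection of finite $p$-groups. For $V\le P$, let $\tilde V$ be its preimage and set $\Delta_V=\tilde V^{\rm ab}$.

We call a family of elements $u_V\in\cO[\Delta_V]$ \emph{coherent} if it is compatible with conjugation and satisfies the following condition. Whenever $V\lhd W$ with $W/V$ cyclic and non-trivial, and $V'/V$ is its subgroup of order $p$, there is $c\in\Zp^\times$ with
\begin{equation}\label{coherent}
u_V\equiv c\cdot\ver(u_{V'})\pmod{\Tr_{W/V}\cO[\Delta_V]}.
\end{equation}
The next lemma is a case of the M\"obius-Wall congruence of \cite{RW}.

\begin{lem}\label{wall}
Let $\Phi$ be a square matrix over $\cO[\tilde P]$. The determinants $D_V\in\cO[\Delta_V]$ of its restrictions to the groups $\tilde V$ form a coherent family, with $c=1$.
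\end{lem}
\begin{proof}
We may assume that $P=W$ and, by continuity, that the entries of $\Phi$ are finite sums of elements of $\mu\times\tilde P$. A term of $D_V$ is given by choosing, for each row and each element of $W/V$, one summand in that row, in such a way that these choices define a permutation. The group $W/V$ translates the choices and conjugates the terms. Choices that are not fixed by $V'/V$ form free orbits and contribute traces. The fixed choices are those for $D_{V'}$. Their terms are the transfers of the terms of $D_{V'}$, and the signs agree because $p$ is odd.
\end{proof}

\begin{lem}\label{detcriterion}
Assume that
\begin{itemize}
\item[$(*)$] if $V$ has index $p$ in $V'$, then the image in $V^{\rm ab}$ of any element of $\Delta_V$ fixed by $V'$ is a transfer from $V'$.
\end{itemize}
Let $u$ be a homomorphism from the virtual characters of $P$ to $\mathbb C_p^\times$. Suppose that there is a coherent family of units $u_V$ with $\chi(u_V)=u(\ind_V^P\chi)$ for all linear characters $\chi$ of $V$. Then $u\in\Det(\cO[P]^\times)$.
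\end{lem}
\begin{proof}
Take augmentations in (\ref{coherent}), and compare with Lemma \ref{wall} for the image of $u_W$ in $\cO[W/V]$. This gives $c\equiv1\pmod{|W/V|}$, so we may take $c=1$.

We use the integral logarithm $\Log=(1-p^{-1}\Psi)\circ\log$, where $\Psi(a[g])=\varphi(a)[g^p]$. By \cite[Th.~6.2 and 6.6]{Ol}, it maps $\Det(\cO[P]^\times)$ onto the group of $\cO$-linear combinations $\sum a_g[g]$ of conjugacy classes with $\prod g^{\Tr(a_g)}=1$ in $P^{\rm ab}$. We first show that $\Log u$ has coefficients in $\cO$. Their sum is the integral logarithm of $u(1)\in\cO^\times$, so we need only consider classes $[g]\neq1$.

Set $V=\langle g\rangle$, let $Z$ be the centraliser of $g$ and put $Q=Z/V$. The characteristic function of $[g]$ is $|Q|^{-1}\ind_V^P1_{\{g\}}$. That of the set of $p$-th roots of elements of $[g]$ is $p|Q|^{-1}\sum_{V'}\ind_{V'}^P1_{\{h\,:\,h^p=g\}}$, where $V'/V$ runs over the subgroups of $Q$ of order $p$. For these the transfer $V'\to V$ is the $p$-th power map. So the coefficient of $[g]$ in $\Log u$ is
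\[
\frac1{|Q|}\sum_{x}\Bigl(\text{coefficient of $x$ in }\ \log u_V-\sum_{V'}\ver(\log u_{V'})\Bigr),
\]
where $x$ runs over the preimages of $g$ in $\Delta_V$. It is enough to show that each summand lies in $|Q_x|\cO$, where $Q_x$ is the stabiliser of $x$. Only groups $V'$ with $V'/V\subseteq Q_x$ contribute to it.

If $Q_x=1$, this follows from the integrality of $\Log u_V$, because $x$ is not a $p$-th power.

Suppose that $Q_x\neq1$. By $(*)$, $g$ is a $p$-th power in each $V'$ with $V'/V\subseteq Q_x$, so each such $V'$ is cyclic. The preimage of $Q_x$ in $Z$ therefore has only one subgroup of order $p$, and is cyclic. So there is a single $V'$, and (\ref{coherent}) gives
\[
u_V/\ver(u_{V'})=1-\sum_{i\in I}c_ix_i\qquad(c_i\in\cO,\ x_i\in\Delta_V),
\]
where $Q_x$ acts freely on $I$, compatibly with the terms. The coefficient of $x$ in $(\sum c_ix_i)^n$ is a sum over words of length $n$ in $I$ with product $x$. The group $\Z/n\times Q_x$ acts on these words, the first factor by rotation. If an element of order $p$ fixed such a word, its product would map to a $p$-th power in $V$, which $g$ is not. So this coefficient lies in $n|Q_x|\cO$. Expanding the logarithm gives the required divisibility.

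The condition in $P^{\rm ab}$ holds because $u_P$ is a unit. After dividing $u$ by a determinant, which Lemma \ref{wall} permits, we may thus assume that $\Log u=0$. Then $\log u=0$. So the image $u_V'$ of $u_V$ in $\cO[V^{\rm ab}]$ is a unit of finite order, and lies in $\mu\times V^{\rm ab}$ by \cite[Th.~7.3]{Ol}. Dividing by an element of $\mu\times P$, we may assume that $u'_P=1$.

If $V$ has index $p$ in $V'$ and $u'_{V'}=1$, then (\ref{coherent}) shows that the coefficient of the identity in $u'_V$ is $1$ modulo $p$. So $u'_V=1$. By descending induction this holds for all $V$. As the irreducible characters of $P$ are monomial, $u=1$.
\end{proof}

\begin{lem}\label{classfield}
Let $E/K$ be a Galois extension inside $F/k$ whose group $P$ is a $p$-group. One can enlarge the set of places above $S_r$ to a set $S$, by adding generic places that split completely in $F$, so that $(*)$ holds for a group $\tilde P$ with $\Delta_V=\Delta_{E^V}$ for all $V$.
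\end{lem}
\begin{proof}
We take $\tilde P$ to be the Galois group over $K$ of the compositum of the fields cut out by the groups $\Delta_{E^V}$. Set $L=E^V$, $L'=E^{V'}$ and $C=V'/V$. Let $\mathfrak f_0$ and $\mathfrak f$ be the products of the places of $K$ in the original and in the enlarged set.

As in \S\ref{smith} we have $\cC_L^C=\cC_{L'}$. The identity component of $\cC_L$ is $\mathbb R^d/\mathcal U_{\mathfrak f}$, where $\mathcal U_{\mathfrak f}$ is the logarithmic lattice of the global units congruent to $1$ modulo $\mathfrak f$. So the obstruction for a fixed ray class to come from $L'$ lies in $H^2(C,\mathcal U_{\mathfrak f})$. If $\mathcal U_{\mathfrak f}\subseteq p\,\mathcal U_{\mathfrak f_0}$, this obstruction vanishes for the modulus $\mathfrak f_0$, which gives $(*)$.

To achieve this inclusion, it suffices that for some large $i$ every unit congruent to $1$ modulo $\mathfrak f$ is a $p^i$-th power in $L$. A unit that is not such a power does not become one in $F(\mu_{p^i})$. Since ${\rm SL}_2(\Fp)$ is perfect, Chebotarev's theorem gives a generic place, split in $F(\mu_{p^i})$, above which it is not a $p^i$-th power residue. There are only finitely many fields and classes of units to consider.
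\end{proof}

\subsection{The proof of Theorem \ref{strong}}

Each $F^V$ is admissible. Each $A_{F^V}$ is even, since the root number does not change in a cyclic extension of odd degree. Choose $S$ as in Lemma \ref{classfield} for $F/k$, with group $\tilde G$, and apply \S\ref{auxiliary} to the single curve $A/k$.

We set $T=0$ and $R_0=\Zp[[Y]]$. Passing to the limit gives a matrix $\tilde\Phi$ over $R_0[\tilde G]$, its determinants $D_V\in R_0[\Delta_V]$ and elements $\vartheta_V\in R_0[\Delta_V]$. By Proposition \ref{abelian} we have $\vartheta_V=u_VD_V$ with $u_V$ a unit. The image of $D_V$ in $\Fp[[Y]]$ is $\bar D(0,z_1,z_2)^{[G:V]}\ne0$. So $D_V$ is a unit in $(R_0)_{(p)}[\Delta_V]$, and $u_V$ is unique.

Let $V$ have index $p$ in $V'$. Before passing to the limit, compare the image of $\vartheta_V$ in $\Zp[Y/Y^{p^m}]$ with the product of the images of $\vartheta_{V'}$ under the characters of $V'/V$. By Artin formalism they differ by the factor $(\Omega^+_{F^{V'}})^p/\Omega^+_{F^V}$. For suitable $m$ both are non-zero modulo $p$, so this factor lies in $\Zp^\times$. We may therefore take $\Omega^+_{F^V}=(\Omega_k^+)^{[G:V]}$ for all $V$.

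The hypotheses of Proposition \ref{transfer} hold for $S\cup Q_m$ whenever $m$ lies in a suitable set of the ultrafilter. So the $\vartheta_V$ satisfy (\ref{coherent}) over $R_0$, with $\ver$ acting on $Y$ as the $p$-th power map. The $D_V$ do so by Lemma \ref{wall}. Hence the $u_V$ satisfy (\ref{coherent}) over $(R_0)_{(p)}$. They also do so over $R_0$, since an invariant element is a trace exactly when each coefficient is divisible by the order of the corresponding stabiliser.

Both $\chi(\vartheta_V)$ and $\chi(D_V)$ respect all linear relations between the characters $\ind_V^G\chi$. As they are non-zero, the same is true of $\chi(u_V)$. We now set $y_1=y_2=1$ and apply Lemma \ref{detcriterion}. It gives $x\in\Zp[G]^\times$ with $\chi(u_V)=\Det(x)(\ind_V^G\chi)$.

Under this specialisation, $\tilde\Phi$ gives a matrix $\Phi_0$ over $\Zp[G]$ with cokernel $\Sel_p(A_F)^\vee$. The value $\chi(\vartheta_V)$ becomes $\cL_{S_r}(\rho)(\Omega_k^+)^{-\rho(1)}\Det(x')(\rho)$, where $\rho=\ind_V^G\chi$ and $x'$ is the limit of the products of the units $-\Fr_v^{-1}P_v$ over $v\in(S\cup Q_m)\setminus S_r$. The block sum of $\Phi_0$ and $xx'^{-1}$ is the required matrix.

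The last assertion follows, since $L(A,\rho,1)$ and $L(A,\check\rho,1)$ are complex conjugate. \qed

\subsection{The proof of Theorem \ref{etnc}}

The $L$-functions of characters induced from cyclic subgroups are entire factors of $L(A/F,s)$, and so do not vanish at $s=1$. By Artin induction every $L(A,\rho,1)$ is finite and non-zero. So $A_L$ is even for each admissible $L\subseteq F$. Write $u$ for the function in (\ref{criterion}).

Applying (\ref{criterion}) to $\ind_H^G1$ gives BSD$_p(F^H)$. This proves the `only if' statements. For admissible $L\subseteq F$, Proposition \ref{abelian} shows that BSD$_p(L)$ is equivalent to $\Omega(A/L)\in\Zp^\times\cdot\Omega^+_L$. Claim (i) thus follows from Theorem \ref{strong}.

We now assume the hypothesis of (ii) and BSD$_p(L)$ for all $L$. Let $H$ be a nilpotent subgroup and set $L=F^H$. We may take $\Omega^+_L=\Omega(A/k)^{[L:k]}$. The numbers $\cL_{S_r}(\chi)/\Omega_L^+$, for linear characters $\chi$ of $H$, are then the values of an element of $\Zp[H^{\rm ab}]$.

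Let $\chi'\ne1$ be a linear character of $H$ of order prime to $p$, with kernel $H_0$. Elements of order prime to $p$ act trivially on $\Sha_p(A_F)$. So the $\chi'$-component of $\Phi$ is invertible, and $\Sha_p(A_{F^{H_0}})=\Sha_p(A_L)$. By BSD$_p(F^{H_0})$ and BSD$_p(L)$, the product of the integral numbers $\cL_{S_r}(\chi'^i)/\Omega^+_L$ over the non-trivial powers of $\chi'$ is a unit. So $\vartheta^{\chi'}_{S_r}$ is a unit. Together with Proposition \ref{abelian}, this shows that
\begin{equation}\label{nilpotent}
\chi\mapsto u(\ind_H^G\chi)\ \text{ is given by an element of }\Zp[H^{\rm ab}]^\times .
\end{equation}
By Brauer induction, $u$ takes unit values and is $G_{\Q_p}$-equivariant.

Let $\cO$ be an unramified extension of $\Zp$ that contains the roots of unity whose order is prime to $p$ and divides $|G|$. Let $H=Z\times P$ be a $p$-elementary subgroup, with $Z$ cyclic of order prime to $p$. For each character $\chi'$ of $Z$, the function $\rho\mapsto u(\ind_H^G(\chi'\rho))$ lies in $\Det(\cO[P]^\times)$. For $\chi'=1$ this is claim (i) for $F^Z/F^H$. For $\chi'\ne1$, choose $S$ as in Lemma \ref{classfield}. The elements $\vartheta^{\chi'}_S$ for the fields $F^{Z\times V}$ are units, and they form a coherent family by Propositions \ref{abelian} and \ref{transfer}. So Lemma \ref{detcriterion} applies.

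By the Witt-Berman theorem, there is an integer $n$ prime to $p$ such that $n\cdot1_G$ is a sum of characters induced from virtual $\cO[1/p]$-representations of $p$-elementary subgroups. Determinants are preserved by induction and by twisting with such representations. Hence $u^n\in\Det(\cO[G]^\times)$.

Write $u=u_0u_1$, where $u_0$ takes values in roots of unity of order prime to $p$ and $u_1$ in principal units. Since $u_1$ lies in a pro-$p$ group, it is a determinant.

By \cite[Prop.~1.8]{De}, the kernel of the decomposition map is generated by characters $\ind_H^G(\chi_1-\chi_2)$, with $H$ elementary and $\chi_1,\chi_2$ congruent linear characters. So (\ref{nilpotent}) shows that $u_0$ factors through the group of Brauer characters. The determinants of a unit of $\cO[G]$ on the simple modules can be prescribed arbitrarily. Therefore $u_0$ is the determinant of a unit of order prime to $p$.

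Thus $u\in\Det(\cO[G]^\times)$. As $u$ is $G_{\Q_p}$-equivariant, Taylor's fixed point theorem \cite[Ch.~8]{Ta} gives $u\in\Det(\Zp[G]^\times)$. This is (\ref{criterion}). \qed

\section{Examples}\label{examples}

Let $k=\Q$, and suppose that $A$ and $p$ satisfy (a)--(c) and $a_p\not\equiv\pm1\pmod p$. A Galois $p$-extension $F/\Q$ is totally real. It satisfies the remaining hypotheses exactly when every ramified prime is generic.

Every finite $p$-group occurs in this way. In the construction of Scholz and Reichardt, each ramified prime is chosen by a Chebotarev condition in a soluble extension of $\Q$ and is congruent to $1$ modulo $p$. Since ${\rm SL}_2(\Fp)$ is perfect, we may require in addition that its Frobenius has trace zero on $A[p]$.

Let $A$ be the curve 11a1 and let $p=7$, so that $a_7=-2$ and $\Sel_7(A_\Q)=0$. For every such field $F$ the matrix $\Phi$ is invertible, by Nakayama's lemma. Theorem \ref{strong} then shows that $L(A/F,1)\ne0$. So C$_7(A,\Z[G])$ holds for all these fields, and every finite $7$-group occurs as $G$.

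Let $A$ be the curve 389a1, which has rank two and is studied in \cite[\S5]{BM}. Let $p$ be a prime as above that does not divide the $p$-adic $L$-function of $A$. By the main conjecture \cite{SU}, $\Sel_p(A_{\Q^{\rm cyc}})^\vee$ is then finitely generated over $\Zp$. So Theorem \ref{strong} applies to every such $F$. It expresses the central values of all twists of $A$ by characters of $G$ through one presentation of $\Sel_p(A_F)^\vee$.

\end{document}
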